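\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Seq}{\N^{\le\omega}}
\newcommand{\nil}{\langle\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\opens}[1]{\mathcal{O}(#1)}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\Patch}{\mathsf{Patch}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Haus}{\mathbf{Haus}}
\newcommand{\CGH}{\mathbf{CGH}}
\DeclareMathOperator{\pt}{pt}

\title{Failure of the Coreflection for\\ Compactly Generated Hausdorff Locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

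\begin{document}
\maketitle

\begin{abstract}
A Hausdorff locale is compactly generated when it is the colimit of its compact sublocales. Escard\'o asked in 2006 whether this colimit is Hausdorff for every Hausdorff locale, which would make the compactly generated Hausdorff locales a coreflective subcategory. We answer the question negatively. The subcategory is not coreflective and does not even have binary products. We also show that the Kleene--Kreisel functionals of type two and above are not Hausdorff as locales, and that, for separable metrisable $M$, the exponential $\R^M$ exists in the subcategory exactly when $M$ is locally compact.

\medskip\noindent
\emph{Keywords:} locale theory, patch locale, Scott continuous nucleus, Hausdorff locale, compactly generated locale, Kleene--Kreisel functionals
\end{abstract}

\section{Introduction}\label{sec:intro}

Compactly generated Hausdorff spaces form a coreflective subcategory of Hausdorff spaces, and this subcategory is cartesian closed~\cite{steenrod}. A pointfree counterpart is desirable, because the only exponentiable locales are the locally compact ones~\cite{hyland}. Escard\'o~\cite{cgh} proposed the following. Given a Hausdorff locale $X$, i.e.\ one with closed diagonal, let $\KK X$ be the colimit of its compact sublocales, and call $X$ \emph{compactly generated} if the canonical map $\KK X\to X$ is an isomorphism. This defines a full subcategory $\CGH$ of the category $\Haus$ of Hausdorff locales.

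Escard\'o asked whether $\KK X$ is always Hausdorff~\cite[Question~1.2]{cgh}, as is needed for $\KK$ to be a coreflection. Karazeris and Tsamis~\cite{kt} single out coreflectivity as the main problem left by that work, and prove that $\CGH$ is a regular category under the assumption that it holds. More recently, Ghazel, Saihi and Taamallah~\cite{gst} obtained a coreflective and cartesian closed subcategory of $\Haus$ by forming the colimits in $\Haus$ rather than in all locales. Their category contains $\CGH$, and they observe that the two would coincide if Escard\'o's question had a positive answer. On the topological side, Schr\"oder~\cite{schroeder} proved that the compactly generated function space $\N^{\Baire}$ is not regular. This does not decide the question, since Hausdorff locales need not be regular.

Our aim is to show that the answer is negative. Our description of $\KK X$ resembles that of the patch of a spectral locale by Scott continuous nuclei, which is due to Escard\'o~\cite{patch-short,patch-full}. In the version of Tosun and Escard\'o~\cite{te} (see also~\cite{aet}), both nuclei and right adjoints are calculated from a small basis. We proceed in three steps.
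\begin{enumerate}
\item The opens of $\KK X$ are the Scott continuous nuclei on the poset of compact sublocales; this link with the patch goes back to~\cite{cgh}. In~\cite{te}, the separation property of the patch is proved by decomposing each nucleus along a small basis. With a countable pseudobase in place of the basis, we obtain a similar decomposition whenever the corresponding closed set is $\sigma$-compact. By contrast, our counterexample involves a nucleus whose closed set is a copy of the Baire space $\Baire$.
\item We refine the patch of the spectral locale of finite and infinite sequences so that $\Baire$ becomes closed. We calculate the right adjoint of the counit from the basis, and show that it preserves \emph{all} joins up to double negation. This yields two distinct but comparable maps into the refined space. A Hausdorff locale admits no such pair.
\item We transport this pair of maps into products and function spaces, by recording each entry of a sequence together with the next one.
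\end{enumerate}

Our main result, Theorem~\ref{thm:main}, gives a zero-dimensional compactly generated locale $Y$ for which $\KK(Y\times Y)$ is not Hausdorff. Consequently $\CGH$ is not coreflective in $\Haus$ and has no product of $Y$ with itself. The same argument strengthens Schr\"oder's theorem: the locale of $\N^{\Baire}$ is not even Hausdorff. We reason classically, which is enough to rule out a constructive proof of coreflectivity as well.

Section~\ref{sec:foundations} fixes the setting and translates the problem into one about spaces. Section~\ref{sec:nuclei} describes $\KK X$ by nuclei and proves the decomposition of step~(1). Section~\ref{sec:sequences} constructs the two comparable maps and derives a criterion for $\KK X$ not to be Hausdorff. We apply the criterion to products in Section~\ref{sec:coreflection} and to function spaces in Section~\ref{sec:functions}.

\section{Foundations}\label{sec:foundations}

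We work in ZFC and refer to~\cite{johnstone} for locale theory. The frame of a locale $X$ is $\opens X$, and a map $f:X\to Y$ in the category $\Loc$ of locales is given by a frame homomorphism $f^*:\opens Y\to\opens X$, with right adjoint $f_*$. For parallel maps, $f\le g$ means that $f^*(U)\le g^*(U)$ for every open $U$.

We use the same letter for a space and its locale. The functor $\Top\to\Loc$ is left adjoint to the functor $\pt$ of points, so it preserves colimits. It is full and faithful on sober spaces. To keep the two separation axioms apart, we say \emph{$T_2$} for the Hausdorff property of spaces and reserve \emph{Hausdorff} for locales. Regular spaces are assumed to be $T_2$, and $T_2$ spaces are sober.

\subsection{Hausdorff and unordered locales}

\begin{defn}[Hausdorff locale~\cite{isbell-atomless}]
A locale $X$ is \emph{Hausdorff} if the diagonal $X\to X\times X$ is a closed sublocale of the product in $\Loc$.
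\end{defn}

Such locales are also called \emph{strongly Hausdorff}. We use three standard facts from~\cite[II.2 and III.1]{johnstone}.
\begin{itemize}
\item[(F1)] Regular locales are Hausdorff. Products and sublocales of Hausdorff locales are Hausdorff. The points of a Hausdorff locale form a $T_2$ space.
\item[(F2)] The compact Hausdorff locales are exactly the locales of compact $T_2$ spaces.
\item[(F3)] The functor $\Top\to\Loc$ preserves binary products in which one factor is locally compact and $T_2$.
\end{itemize}

\begin{defn}[Unordered locale~\cite{isbell-function}]
A locale $X$ is \emph{unordered} if, for every locale $B$ and all maps $f,g:B\to X$, the relation $f\le g$ implies $f=g$.
\end{defn}

The following is well known.

\begin{prop}\label{prop:unordered}
Every Hausdorff locale is unordered.
\end{prop}
\begin{proof}
Let $d$ be the open complement of the diagonal. It is a join of rectangles $U\otimes V$ with $U\wedge V=\bot$. If $f\le g$, then for each such rectangle
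\[
\langle f,g\rangle^*(U\otimes V)=f^*(U)\wedge g^*(V)\le g^*(U\wedge V)=\bot .
\]
Hence $\langle f,g\rangle^*(d)=\bot$, so $\langle f,g\rangle$ factors through the diagonal.
\end{proof}

\subsection{Definition of compactly generated locale}

\begin{defn}[Compactly generated locale~\cite{cgh}]
For a Hausdorff locale $X$, let $\KK X$ be the colimit in $\Loc$ of the compact sublocales of $X$ and their inclusions. We call $X$ \emph{compactly generated} if the canonical map $\varepsilon:\KK X\to X$ is an isomorphism.
\end{defn}

For a $T_2$ space $Z$, let $kZ$ be the colimit in $\Top$ of its compact subspaces. It has the same points as $Z$, and a set is closed in $kZ$ iff its intersection with every compact subset of $Z$ is compact. We call $Z$ a \emph{$k$-space} if $kZ=Z$. The following facts are standard (see~\cite{steenrod,els}). The spaces $Z$ and $kZ$ receive the same maps from compact $T_2$ spaces, and in particular have the same convergent sequences. Sequential $T_2$ spaces are $k$-spaces. So are $T_2$ quotients of $k$-spaces, and products of a $k$-space with a locally compact $T_2$ space.

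\begin{prop}\label{prop:spatial}
For every Hausdorff locale $X$ we have $\KK X\cong k(\pt X)$. Hence $\CGH$ is equivalent to the category of those $k$-spaces whose locale is Hausdorff. It contains all regular $k$-spaces.
\end{prop}
\begin{proof}
A compact sublocale of $X$ is spatial by (F1) and (F2), so it is the locale of a compact subspace of $\pt X$. Conversely, every compact subspace of $\pt X$ gives a compact sublocale of $X$. The two diagrams therefore agree, and $\Top\to\Loc$ preserves their colimit. The remaining claims follow from (F1) and the sobriety of $T_2$ spaces.
\end{proof}

\subsection{Products and function spaces}

If $L$ is a locally compact $T_2$ space and $M$ is in $\CGH$, then the topological product $L\times M$ lies in $\CGH$, by (F1) and (F3), and is the product there. Since other products may fail to exist, we use a weak notion of exponential. Any exponential in the usual sense satisfies it.

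\begin{defn}[Function space]
Let $M$ and $Z$ be in $\CGH$. A \emph{function space} $Z^M$ in $\CGH$ is an object $E$ with bijections $\CGH(L,E)\cong\CGH(L\times M,Z)$, natural in the compact Hausdorff locale $L$.
\end{defn}

We write $[M,Z]$ for the space of continuous maps with the compact-open topology.

\begin{prop}\label{prop:forced}
Let $X$ be a Hausdorff locale and let $M$ and $Z$ be in $\CGH$.
\begin{enumerate}
\item If $X$ has a coreflection in $\CGH$, then it is isomorphic to $\KK X$.
\item If $M$ and $Z$ have a product in $\CGH$, then it is isomorphic to $k(M\times Z)$.
\item If a function space $Z^M$ exists in $\CGH$, then it is isomorphic to $k[M,Z]$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case, let $E$ be the object assumed to exist and $E'$ the stated $k$-space. The universal property of $E$ gives bijections $\Top(L,E)\cong\Top(L,E')$, natural in the compact $T_2$ space $L$. In case (3) this uses the exponential law $\Top(L\times M,Z)\cong\Top(L,[M,Z])$, which holds because $M$ is a $k$-space.

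Taking $L$ to be a point gives a bijection $E\to E'$. By naturality, the bijection for every $L$ is composition with this one. So it and its inverse are continuous on compact subsets, and hence continuous.
\end{proof}

\section{The colimit as a frame of Scott continuous nuclei}\label{sec:nuclei}

For a $T_2$ space $Z$, let $\QQ(Z)$ be the set of compact subsets ordered by \emph{reverse} inclusion. Binary meets are unions, and directed joins are intersections. The usual definition of a Scott continuous nucleus therefore reads as follows.

\begin{defn}[Scott continuous nucleus]
A \emph{nucleus} on $\QQ(Z)$ is an idempotent map $j:\QQ(Z)\to\QQ(Z)$ such that $j(Q)\subseteq Q$ and $j(Q\cup Q')=j(Q)\cup j(Q')$. It is \emph{Scott continuous} if it preserves intersections of filtered families. Nuclei are ordered pointwise.
\end{defn}

The next proposition says that $kZ$ is the patch of $\QQ(Z)$. It is a spatial form of the description of the colimit in~\cite{cgh}, and we give a direct proof.

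\begin{prop}\label{prop:patch}
The assignment $U\mapsto(Q\mapsto Q\setminus U)$ is an order isomorphism from $\opens{kZ}$ onto the Scott continuous nuclei on $\QQ(Z)$.
\end{prop}
\begin{proof}
Each of these maps is a Scott continuous nucleus, and the assignment is monotone. Evaluation at singletons shows that it reflects the order.

For surjectivity, let $j$ be a Scott continuous nucleus and put $A=\{z\mid j(\{z\})=\{z\}\}$. By monotonicity, $Q\cap A\subseteq j(Q)$. Now let $z\in Q\setminus A$. The compact neighbourhoods $N$ of $z$ in $Q$ form a filtered family with intersection $\{z\}$, so $\bigcap_N j(N)=j(\{z\})=\emptyset$. By compactness, $j(N)=\emptyset$ for some $N$. Let $Q'$ be the complement in $Q$ of the interior of $N$ in $Q$. Then
\[
j(Q)=j(N)\cup j(Q')\subseteq Q',
\]
so $z\notin j(Q)$. Thus $j(Q)=Q\cap A$ for all $Q$. These sets are compact, so $A$ is closed in $kZ$, and $j$ corresponds to its complement.
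\end{proof}

\subsection{Regularity from a countable pseudobase}

The patch of a spectral locale is zero-dimensional because each of its opens is a join of pieces cut out by opens of the original locale~\cite{te}. We now prove a similar decomposition for certain opens of $kZ$. The outcome is not needed for the later proofs, but it shows what a counterexample must look like.

\begin{defn}[Pseudobase~\cite{michael}]
A \emph{pseudobase} for a space $Z$ is a family $\mathcal P$ of subsets such that, whenever $Q\subseteq V$ with $Q$ compact and $V$ open, there is $P\in\mathcal P$ with $Q\subseteq P\subseteq V$.
\end{defn}

For opens $W$ and $U$ of $kZ$, write $W\prec U$ if there is an open $V$ \emph{of $Z$} with $W\cap V=\emptyset$ and $U\cup V=Z$.

\begin{lem}\label{lem:decomposition}
Let $Z$ be a regular space with a countable pseudobase, and let $U$ be an open of $kZ$ with $\sigma$-compact complement. Then $U$ is a union of opens $W\prec U$.
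\end{lem}
\begin{proof}
By regularity, we may assume that the pseudobase $\mathcal P$ consists of closed sets. We may also assume that it is closed under finite unions and intersections.

We first show that each compact $Q\subseteq U$ lies in a member of $\mathcal P$ contained in $U$. Choose a decreasing sequence $R_0\supseteq R_1\supseteq\cdots$ in $\mathcal P$ that is coinitial among the members containing $Q$. Suppose there are points $z_n\in R_n\setminus U$ for all $n$. Every open of $Z$ containing $Q$ contains almost all $z_n$, so $L=Q\cup\{z_n\mid n\in\N\}$ is compact. But then $U\cap L$ is open in $L$ and contains $Q$, so it contains almost all $z_n$. This is a contradiction.

There are therefore closed sets $P_0\subseteq P_1\subseteq\cdots\subseteq U$ such that every compact subset of $U$ lies in some $P_n$. Write $Z\setminus U$ as an increasing union of compact sets $A_n$. By regularity, choose opens $V_n\supseteq A_n$ of $Z$ with $\overline{V_n}\cap P_n=\emptyset$, and put
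\[
W_m=U\setminus\bigcup_{n\ge m}\overline{V_n}.
\]
As $P_m\subseteq W_m$, these sets cover $U$.

To see that $W_m$ is open in $kZ$, let $Q$ be compact and $z\in W_m\cap Q$. Choose a compact neighbourhood $N\subseteq U$ of $z$ in $Q$. It lies in some $P_r$, so it meets only finitely many of the sets $\overline{V_n}$. Hence $N\cap W_m$ is a neighbourhood of $z$ in $Q$. Finally, the open $\bigcup_{n\ge m}V_n$ witnesses $W_m\prec U$.
\end{proof}

\begin{prop}\label{prop:positive}
If $Z$ is a $\sigma$-compact regular space with a countable pseudobase, then $\KK Z$ is regular and $\varepsilon:\KK Z\to Z$ is a monomorphism of locales.
\end{prop}
\begin{proof}
Every closed subset of $kZ$ is $\sigma$-compact, so Lemma~\ref{lem:decomposition} applies to every open. This gives regularity. Suppose that $\varepsilon f=\varepsilon g$, and that $V$ witnesses $W\prec U$. Then $f^*(V)=g^*(V)$, and so
\[
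g^*(W)=g^*(W)\wedge\bigl(f^*(U)\vee g^*(V)\bigr)\le f^*(U).
\]
Taking the join over all $W\prec U$ gives $g^*(U)\le f^*(U)$. By symmetry, $f=g$.
\end{proof}

\section{A refinement of the patch of the locale of sequences}\label{sec:sequences}

Let $\Seq$ be the set of finite and infinite sequences of natural numbers. We use the following notation:
\begin{itemize}
\item $\sigma,\tau$ are finite sequences, $\alpha$ is an infinite sequence, and $x=(x_0,x_1,\dots)$ is a sequence of any length $|x|\le\omega$;
\item $\nil$ is the empty sequence, $\sigma n$ is $\sigma$ followed by $n$, and $\alpha|n$ is the prefix of $\alpha$ of length $n$;
\item $\up\sigma$, the \emph{cone} of $\sigma$, is the set of finite and infinite sequences having $\sigma$ as a prefix.
\end{itemize}

The unions of cones form the Scott topology on $\Seq$, and we call the resulting space $D$. It is spectral, and its compact opens are the finite unions of cones. Its patch $\Patch(D)$ is the Stone space whose topology is generated by the cones and their complements. Thus a patch neighbourhood of $\sigma$ contains the whole cone $\up\sigma n$ for almost all $n$. We weaken this requirement to the single point $\sigma n$.

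\begin{defn}[Refined patch]
The space $T$ has underlying set $\Seq$, and a set $W$ is open in $T$ if
\begin{enumerate}
\item[(i)] whenever $\sigma\in W$, we have $\sigma n\in W$ for all but finitely many $n$; and
\item[(ii)] whenever $\alpha\in W$, we have $\up(\alpha|n)\subseteq W$ for some $n$.
\end{enumerate}
\end{defn}

Cones and their complements are open in $T$, so the identity gives continuous maps $T\to\Patch(D)\to D$. The finite sequences form an open subspace of $T$, which is the space $S_\omega$ of Arhangel'ski\u{\i} and Franklin~\cite{af}. Its closed complement is $\Baire$ with the usual topology.

\subsection{Two comparable maps}

Let $\eta:T\to D$ be the composite above. As in the Adjoint Functor Theorem of~\cite{te}, its right adjoint is calculated from the basis of $D$. We abbreviate
\[
W^\circ\;:=\;\eta^*\eta_*(W)\;=\;\bigcup\{\up\sigma\mid\up\sigma\subseteq W\}.
\]
The operation $W\mapsto W^\circ$ preserves finite meets, because both $\eta^*$ and $\eta_*$ do.

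Let $B$ be the smallest dense sublocale of $T$. Its opens are the regular open subsets of $T$, and its inclusion $g:B\to T$ is given by $g^*(W)=\neg\neg W$, the interior of the closure of $W$. The use of smallest dense sublocales to separate the Hausdorff property from $T_2$ is familiar from~\cite{isbell-atomless,johnstone}.

\begin{lem}\label{lem:joins}
For every family $\{W_i\}_{i\in I}$ of opens of $T$, the set $\bigcup_i W_i^\circ$ is dense in $\bigl(\bigcup_i W_i\bigr)^\circ$.
\end{lem}
\begin{proof}
Let $O$ be a nonempty open subset of $(\bigcup_i W_i)^\circ$. By (ii), it contains a finite sequence $\sigma$, and then $\up\sigma\subseteq\bigcup_i W_i$. Applying (i) repeatedly, we extend $\sigma$ to an infinite sequence $\alpha$ such that $\alpha|n\in O$ for all $n\ge|\sigma|$.

Since $\alpha\in\up\sigma$, we have $\alpha\in W_i$ for some $i$. By (ii), $\up(\alpha|n)\subseteq W_i$ for some $n\ge|\sigma|$. Hence $\alpha|n\in O\cap W_i^\circ$.
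\end{proof}

\begin{prop}\label{prop:pair}
The formula $f^*(W)=\neg\neg(W^\circ)$ defines a map $f:B\to T$ with $f\le g$. If $W$ is a nonempty open containing no infinite sequence, then $f^*(W)=\emptyset$ and $g^*(W)\ne\emptyset$.
\end{prop}
\begin{proof}
The function $f^*$ is a composite of two functions preserving finite meets. For joins, we have
\begin{align*}
f^*\Bigl(\bigcup_i W_i\Bigr)
&\;=\;g^*\Bigl(\bigcup_i W_i^\circ\Bigr) &&[\text{Lemma~\ref{lem:joins}}]\\
&\;=\;\bigvee_i f^*(W_i) &&[\text{$g^*$ preserves joins}].
\end{align*}
The inequality $f\le g$ follows from $W^\circ\subseteq W$. Every cone contains an infinite sequence, so $W^\circ=\emptyset$ if $W$ contains none, whereas $g^*(W)\supseteq W$.
\end{proof}

\subsection{Proper trees}

By Proposition~\ref{prop:unordered}, $f$ and $g$ become equal when composed with any map into a Hausdorff locale, such as $\Patch(D)$. We now give conditions under which they remain distinct in a space $kZ$.

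\begin{defn}[Proper tree]
A \emph{proper tree} in a $T_2$ space $Z$ is a function $e:\Seq\to Z$ such that:
\begin{enumerate}
\item[(T1)] $e(\sigma m)\to e(\sigma)$ as $m\to\infty$, for every $\sigma$;
\item[(T2)] $e(x^n)\to e(\alpha)$ as $n\to\infty$, whenever $x^n\in\up(\alpha|n)$ for all $n$;
\item[(T3)] for every compact $Q\subseteq Z$ and every $\sigma$, there are only finitely many $n$ such that $e(\alpha)\in Q$ for some infinite $\alpha\in\up\sigma n$;
\item[(T4)] $e(\alpha)\ne e(\nil)$ for every infinite $\alpha$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:continuous}
A proper tree in $Z$ is a continuous map $T\to kZ$.
\end{lem}
\begin{proof}
The sequences in (T1) and (T2) also converge in $kZ$. Let $U$ be open in $kZ$. Then $e^{-1}(U)$ satisfies (i) by (T1). If (ii) failed at some $\alpha\in e^{-1}(U)$, we could choose $x^n\in\up(\alpha|n)$ with $e(x^n)\notin U$ for all $n$, contradicting (T2).
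\end{proof}

\begin{lem}\label{lem:nucleus}
For a proper tree $e$ in $Z$, the assignment $j_e(Q)=Q\cap e(\Baire)$ is a Scott continuous nucleus on $\QQ(Z)$.
\end{lem}
\begin{proof}
Intersection with a fixed set satisfies all the required laws, so we need only show that $j_e(Q)$ is compact. By Lemma~\ref{lem:continuous}, the set $P=\{\alpha\mid e(\alpha)\in Q\}$ is closed in $\Baire$. By (T3), the finite prefixes of its elements form a finitely branching tree. Hence $P$ is compact, and so is $e(P)=j_e(Q)$.
\end{proof}

\begin{thm}\label{thm:criterion}
If a $T_2$ space $Z$ has a proper tree, then the locale $kZ$ is not unordered. In particular, it is not Hausdorff.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:patch}, the nucleus $j_e$ is an open of $kZ$, namely $U=Z\setminus e(\Baire)$. The open $e^{-1}(U)$ of $T$ contains no infinite sequence, and it contains $\nil$ by (T4). By Proposition~\ref{prop:pair}, the maps $ef,eg:B\to kZ$ satisfy $ef\le eg$ and
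\[
(ef)^*(U)=\emptyset\ne(eg)^*(U).\qedhere
\]
\end{proof}

\section{Failure of the coreflection property}\label{sec:coreflection}

Condition (T1) requires convergence when the last entry of a finite sequence grows. Condition (T3) requires divergence when an entry of an infinite sequence grows. We reconcile the two by recording the pairs $(x_i,x_{i+1})$ in a space where pairs $(n,m)$ converge as $m$ grows but leave every compact set as $n$ grows. The last entry of a finite sequence never occurs as a first component, while every entry of an infinite sequence does.

\subsection{A zero-dimensional compactly generated locale}

Let $Y$ be the set of finite and infinite sequences of \emph{pairs} of natural numbers. We use the same notation for cones as before. For a finite sequence $s\in Y$ and a function $h:\N\to\N$, put
\[
N(s,h)\;=\;\{s\}\;\cup\bigcup_{n\in\N,\ m\ge h(n)}\up s(n,m),
\]
where $s(n,m)$ is $s$ followed by the pair $(n,m)$. Note that $N(s,0)=\up s$.

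\begin{defn}[The space $Y$]
A set $W\subseteq Y$ is open if each finite $s\in W$ has some $N(s,h)\subseteq W$, and each infinite $y\in W$ has a finite prefix whose cone lies in $W$.
\end{defn}

\begin{lem}\label{lem:Y}
The space $Y$ is $T_2$, zero-dimensional and sequential. Hence it lies in $\CGH$.
\end{lem}
\begin{proof}
The sets $N(s,h)$ are open and form a basis. To see that they are closed, let $y\notin N(s,h)$. If $y$ is a proper prefix of $s$, let $(n,m)$ be the next entry of $s$. Then $N(y,h')$ misses $\up s$ for any $h'$ with $h'(n)>m$. Otherwise, $y$ is incomparable with $s$, or it extends some $s(n,m)$ with $m<h(n)$. In both cases $y$ lies in a cone missing $N(s,h)$. Thus $Y$ is zero-dimensional. Given two distinct points, some cone contains exactly one of them, so $Y$ is $T_2$.

Let $W$ be sequentially open. Suppose that $s\in W$ is finite and that no $N(s,h)$ lies in $W$. Then there is an $n$ such that $\up s(n,m)\not\subseteq W$ for infinitely many $m$. Choosing a point outside $W$ in each of these cones gives a sequence converging to $s$, which is impossible. Likewise, if $y\in W$ is infinite and no cone $\up(y|n)$ lies in $W$, we obtain a sequence outside $W$ converging to $y$. Hence $W$ is open. The last claim follows from Proposition~\ref{prop:spatial}.
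\end{proof}

\begin{lem}\label{lem:compact}
For every compact $Q\subseteq Y$ and finite $s\in Y$, there are only finitely many $n$ such that $Q$ meets $\up s(n,m)$ for some $m$.
\end{lem}
\begin{proof}
For each such $n$, choose a corresponding $m_n$ and put $h(n)=m_n+1$. For the other $n$, put $h(n)=0$. The sets $Y\setminus\up s$ and $N(s,h)$, together with the cones $\up s(n,m)$ for $m<h(n)$, partition $Y$ into open sets. Only finitely many of them can meet $Q$, and every $\up s(n,m_n)$ is one that does.
\end{proof}

\subsection{The square of $Y$}

Define $e_0,e_1:\Seq\to Y$ by
\begin{align*}
e_0(x)&=\bigl((x_0,x_1),(x_2,x_3),(x_4,x_5),\dots\bigr),\\
e_1(x)&=\bigl((x_1,x_2),(x_3,x_4),(x_5,x_6),\dots\bigr),
\end{align*}
where the pair $(x_i,x_{i+1})$ is listed only if $i+1<|x|$.

\begin{lem}\label{lem:square}
The function $e=\langle e_0,e_1\rangle$ is a proper tree in the topological product $Y\times Y$.
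\end{lem}
\begin{proof}
(T1). Let $r\in\{0,1\}$. Either $e_r(\sigma m)=e_r(\sigma)$ for all $m$, or $e_r(\sigma m)$ is $e_r(\sigma)$ followed by $(n,m)$, where $n$ is the last entry of $\sigma$. In the second case, $e_r(\sigma m)\in N(e_r(\sigma),h)$ as soon as $m\ge h(n)$.

(T2). Each finite prefix of the infinite sequence $e_r(\alpha)$ depends on only finitely many entries of $\alpha$. So it is a prefix of $e_r(x^n)$ for all large $n$.

(T3). Let $Q\subseteq Y\times Y$ be compact, let $i=|\sigma|$, and let $r$ be the parity of $i$. If $\alpha\in\up\sigma n$ is infinite, then $e_r(\alpha)$ begins with $e_r(\sigma)$ followed by $(n,\alpha_{i+1})$. Apply Lemma~\ref{lem:compact} to $s=e_r(\sigma)$ and the projection of $Q$ to the factor $r$.

(T4). The sequence $e_0(\alpha)$ is infinite, whereas $e_0(\nil)$ is empty.
\end{proof}

We can now answer Escard\'o's question.

\begin{thm}\label{thm:main}
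Let $X$ be the product in $\Loc$ of the zero-dimensional compactly generated locale $Y$ with itself. Then $X$ is Hausdorff, and:
\begin{enumerate}
\item $\KK X$ is not Hausdorff, and not even unordered;
\item the canonical map $\varepsilon:\KK X\to X$ is not a monomorphism;
\item $X$ has no coreflection in $\CGH$;
\item $Y$ has no product with itself in $\CGH$.
\end{enumerate}
\end{thm}
\begin{proof}
The locale $X$ is Hausdorff by (F1). As $\pt$ preserves products, $\pt X$ is the topological product $Y\times Y$. So $\KK X\cong k(Y\times Y)$ by Proposition~\ref{prop:spatial}, and (1) follows from Lemma~\ref{lem:square} and Theorem~\ref{thm:criterion}.

For (2), take distinct maps $u\le v$ into $\KK X$. Then $\varepsilon u\le\varepsilon v$, so $\varepsilon u=\varepsilon v$ by Proposition~\ref{prop:unordered}.

By Proposition~\ref{prop:forced}, a coreflection of $X$ or a product of $Y$ with itself would be a Hausdorff locale isomorphic to $k(Y\times Y)$. This contradicts (1), which proves (3) and (4).
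\end{proof}

\begin{cor}\label{cor:category}
The category $\CGH$ is not coreflective in $\Haus$. It is neither cartesian closed nor a regular category.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:main}(3). The other two properties both require binary products.
\end{proof}

\section{Function spaces}\label{sec:functions}

One might still hope that $\CGH$ contains the function spaces between familiar spaces. We show that it does not. The trees below are sums of bump functions placed near points without compact neighbourhoods. Such bumps are a known device for embedding the Arens space in a function space; see~\cite{gtz}. We need the following elementary case of Ascoli's theorem.

\begin{lem}\label{lem:ascoli}
Let $q_l\to p$ in a $T_2$ space $M$, and let $Q\subseteq[M,\R]$ be compact. Then $\sup_{u\in Q}|u(q_l)-u(p)|\to0$.
\end{lem}
\begin{proof}
The set $L=\{p\}\cup\{q_l\mid l\in\N\}$ is compact, so the function $(u,q)\mapsto|u(q)-u(p)|$ is continuous on $Q\times L$. It vanishes on $Q\times\{p\}$, and the claim follows from the tube lemma.
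\end{proof}

\subsection{The Kleene--Kreisel functionals}

\begin{defn}[Kleene--Kreisel spaces]
Put $\N_0=\N$ with the discrete topology, and $\N_{t+1}=k[\N_t,\N]$.
\end{defn}

These are the spaces of continuous functionals of pure type, with their usual sequential topologies~\cite{els}. In particular, $\N_1=\Baire$.

\begin{thm}\label{thm:kk}
For every $t\ge2$, the locale $\N_t$ is not unordered, and hence not Hausdorff. The function space $\N^{\Baire}$ does not exist in $\CGH$.
\end{thm}
\begin{proof}
Let $C_{i,n,m}\subseteq\Baire$ be the clopen set of sequences that begin with $i$, followed by $n$ zeros, followed by $m+1$. For $x\in\Seq$, let $e(x)$ be the characteristic function of
\[
\bigcup_{i+1<|x|}C_{i,\,x_i,\,x_{i+1}} .
\]
This set is clopen, since at most one term of the union contains sequences with a given first entry. We check that $e$ is a proper tree in $[\Baire,\N]$.

(T1). If $\sigma=\nil$, then $e(\sigma m)=e(\sigma)$. Otherwise the two functions differ only on $C_{i,n,m}$, where $i=|\sigma|-1$ and $n=\sigma_i$. A compact subset of $\Baire$ is bounded in each coordinate, so it meets these sets for only finitely many $m$.

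(T2). If $x\in\up(\alpha|n)$, then $e(x)$ and $e(\alpha)$ agree on all sequences whose first entry is less than $n-1$. For large $n$, these include any given compact set.

(T3). Let $i=|\sigma|$ and $p=(i,0,0,\dots)$. Suppose that for infinitely many $n$ there is an infinite $\alpha^n\in\up\sigma n$ with $e(\alpha^n)\in Q$. Choose $q_n\in C_{i,n,m}$, where $m=\alpha^n_{i+1}$. Then $q_n\to p$ along these $n$, while $e(\alpha^n)$ has value $1$ at $q_n$ and value $0$ at $p$. This contradicts Lemma~\ref{lem:ascoli}, as $[\Baire,\N]$ is a subspace of $[\Baire,\R]$.

(T4). The function $e(\nil)$ is zero, and $e(\alpha)$ is not.

By Theorem~\ref{thm:criterion}, $\N_2$ is not unordered, and the claim about $\CGH$ follows from Proposition~\ref{prop:forced}. For higher types, note that $\N_0$ is a retract of $\N_1$. Applying the functor $k[-,\N]$ repeatedly shows that each $\N_t$ is a retract of $\N_{t+1}$. A retract of an unordered locale is unordered, which completes the proof.
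\end{proof}

\subsection{Real-valued functions}

\begin{thm}\label{thm:reals}
Let $M$ be a metrisable space. If $M$ is not locally compact, then the locale $k[M,\R]$ is not unordered. For separable $M$, the function space $\R^M$ exists in $\CGH$ iff $M$ is locally compact.
\end{thm}
\begin{proof}
Fix a metric $d$ and a point $p$ without a compact neighbourhood. For each $n$, the closed ball of radius $2^{-n}$ about $p$ is not compact. So it contains a sequence $(q_{n,m})_m$ of points different from $p$ that has no convergent subsequence in $M$. Define
\[
b_{n,m}(z)=\max\Bigl(0,\ 1-\frac{d(z,q_{n,m})}{r_{n,m}}\Bigr),
\qquad\text{where } r_{n,m}=\min\bigl(2^{-m},\,d(p,q_{n,m})\bigr).
\]
Then $0\le b_{n,m}\le1$, with $b_{n,m}(q_{n,m})=1$ and $b_{n,m}(p)=0$. For fixed $n$ and compact $L\subseteq M$, the function $b_{n,m}$ vanishes on $L$ for almost all $m$. Otherwise $d(q_{n,m},L)<2^{-m}$ for infinitely many $m$, which would give a convergent subsequence.

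We check that the uniformly convergent sums
\[
e(x)=\sum_{i+1<|x|}2^{-i}\,b_{x_i,\,x_{i+1}}
\]
define a proper tree in $[M,\R]$.

(T1). The difference $e(\sigma m)-e(\sigma)$ is either zero or $2^{-i}b_{n,m}$, with $i$ and $n$ independent of $m$. It vanishes on any given compact set for almost all $m$.

(T2). If $x\in\up(\alpha|n)$, then $|e(x)-e(\alpha)|\le2^{2-n}$ everywhere.

(T3). Let $i=|\sigma|$. For infinite $\alpha\in\up\sigma n$, the function $e(\alpha)$ vanishes at $p$ and is at least $2^{-i}$ at the point $q_{n,\alpha_{i+1}}$, which lies within $2^{-n}$ of $p$. By Lemma~\ref{lem:ascoli}, a compact set contains such functions for only finitely many $n$.

(T4). The function $e(\nil)$ is zero, and $e(\alpha)$ is not.

The first claim now follows from Theorem~\ref{thm:criterion}, and then $\R^M$ does not exist by Proposition~\ref{prop:forced}. Conversely, if $M$ is locally compact, separable and metrisable, then $[M,\R]$ is metrisable and so lies in $\CGH$. It is an exponential in $\Top$, and products with $M$ in $\CGH$ are the topological ones. Hence it is an exponential in $\CGH$.
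\end{proof}

\subsection{Exponentiable objects}

Once the codomain is allowed to vary, even local compactness of the exponent does not help.

\begin{thm}\label{thm:exponentiable}
There is a regular compactly generated locale $Z$ such that $Z^M$ does not exist in $\CGH$ for any object $M$ admitting a nonconstant map to $\R$. In particular, no completely regular object of $\CGH$ with more than one point is exponentiable.
\end{thm}
\begin{proof}
Let $Z$ be the quotient of $Y\times[0,1]$ that collapses $Y\times\{1\}$ to a point. Every open of $Y$ is a union of cones and singletons of finite sequences, of which there are countably many. So $Y$ is Lindel\"of, and $Y\times[0,1]$ is regular and Lindel\"of, hence normal. It follows that $Z$ is regular. Being a quotient of a $k$-space, it lies in $\CGH$. We identify $Y$ with the closed subspace $Y\times\{0\}$ of $Z$. Let $H:Z\times[0,1]\to Z$ be the usual contraction, with $H(z,0)=z$ and $H(z,1)$ the collapsed point.

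By rescaling and truncating the given map, we obtain $u:M\to[0,1]$ and points $p,q\in M$ with $u(p)=0$ and $u(q)=1$. Define
\[
\iota(z,z')(w)=
\begin{cases}
H(z,\,2u(w)) & \text{if } u(w)\le\frac12,\\
H(z',\,2-2u(w)) & \text{if } u(w)\ge\frac12.
\end{cases}
\]
This is jointly continuous in $(z,z',w)$, so $\iota:Z\times Z\to[M,Z]$ is continuous. Evaluation at $p$ and $q$ is a continuous left inverse $\rho$ of $\iota$.

Let $e$ be the proper tree of Lemma~\ref{lem:square}. Then $\iota e$ satisfies (T1), (T2) and (T4), because $\iota$ is continuous and injective. If $Q\subseteq[M,Z]$ is compact and $\iota e(\alpha)\in Q$, then $e(\alpha)$ lies in the compact set $\rho(Q)\cap(Y\times Y)$. This gives (T3). The result follows from Theorem~\ref{thm:criterion} and Proposition~\ref{prop:forced}.
\end{proof}

\section{Summary and discussion}

We have shown that the colimit of the compact sublocales of a Hausdorff locale need not be Hausdorff, even for the square of a zero-dimensional compactly generated locale. The colimit is a patch locale, and Proposition~\ref{prop:positive} gives a class of spaces for which it is regular, as the patch of a spectral locale is. Outside this class, one Scott continuous nucleus can distinguish two comparable maps.

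Our results bear on earlier work as follows:
\begin{enumerate}
\item Question~1.2 of~\cite{cgh} has a negative answer.
\item The coreflectivity hypothesis of~\cite{kt} fails in classical mathematics, and $\CGH$ is not a regular category there.
\item The category of~\cite{gst} is coreflective in $\Haus$ and contains $\CGH$. By Corollary~\ref{cor:category}, the containment is strict.
\item The failure of regularity proved in~\cite{schroeder} extends to the Hausdorff and unordered properties, both of which are consequences of regularity.
\end{enumerate}

Two questions remain. Theorem~\ref{thm:exponentiable} says nothing about objects on which every real-valued map is constant, so it does not determine all the exponentiable objects of $\CGH$. Also, our proofs use excluded middle and choice, for instance in Proposition~\ref{prop:spatial} and Lemma~\ref{lem:continuous}. They show that coreflectivity is not a theorem of topos logic, but we do not know whether it fails in every nontrivial topos with a natural numbers object.

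\end{document}
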